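\documentclass[12pt,oneside]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\title[Complete strong HKT manifolds with flat Obata connection]{The classification of complete strong HKT manifolds with flat Obata connection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{corol}[teo]{Corollary}
\newtheorem{lemm}[teo]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[teo]{Remark}
\newtheorem{example}[teo]{Example}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\HH}{{\mathbb H}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\begin{abstract}
We classify, in every dimension, the complete simply connected strong HKT manifolds whose Obata connection is flat. Each is the complement in $\HH^n$ of a closed union of quaternionic hyperplanes. Its metric is a constant form plus a superposition of five-brane metrics, taken with respect to a positive measure on the space of hyperplanes. A test of Wiener type tells exactly which measures occur. No assumption is made on symmetry, topology or behaviour at infinity.

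We deduce the classification of complete generalized hyper-K\"ahler manifolds whose two hypercomplex structures commute. We also show that a compact or homogeneous strong HKT manifold with flat Obata connection is covered by $(\R\times S^3)^k\times\HH^{n-k}$.
\end{abstract}

\maketitle

\section{Introduction}

Let $(M,\{J_\alpha\},g)$ be a hyper-Hermitian manifold of dimension $4n$, with K\"ahler forms $\omega_\alpha=g(J_\alpha\cdot,\cdot)$, $\alpha=1,2,3$. The structure is called {\em hyper-K\"ahler with torsion (HKT)} \cite{HP,GP} when
\begin{equation}\label{hkt}
J_1d\omega_1=J_2d\omega_2=J_3d\omega_3 .
\end{equation}
The $3$-form $c=-J_1d\omega_1$ is then the torsion of a connection preserving $g$ and all $J_\alpha$. The structure is {\em strong} if $dc=0$. Strong HKT manifolds are the targets of $(4,1)$-supersymmetric sigma models. Two strong HKT structures with the same metric and opposite torsions form a {\em generalized hyper-K\"ahler}, or $(4,4)$, structure \cite{GHR}.

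The basic example is $\HH^*=\HH\setminus\{0\}\cong\R\times S^3$ with the metric $|dq|^2/|q|^2$. It is the universal cover of the Hopf surface, and it describes the throat of the five-brane \cite{CHS}. Several constructions start from it. Barberis and Fino \cite{BF} extend it by quaternionic representations and obtain compact strong HKT manifolds of dimension $8$ and higher. In the physics literature it is pulled back by affine maps $\HH^n\to\HH$ and the results are added. This was done by Gibbons, Papadopoulos and Stelle \cite{GPS} for maps with real linear part, and by Papadopoulos and Teschendorff \cite{PT} in general. The resulting metrics are known to be complete when the kernels of the maps are in general position \cite{Pa}.

In all these examples the Obata connection is flat, that is, the hypercomplex structure is locally that of $\HH^n$. The same holds for the HKT structures attached to K\"ahler Lie algebras in \cite[\S6]{BF}, although the two examples computed there are not strong. Flatness of the Obata connection leaves the metric a great deal of freedom: the strong HKT metrics on a ball in $\HH^n$ form an infinite-dimensional cone. It is therefore natural to ask which of these local geometries belong to complete manifolds.

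The structure results we know of for strong HKT manifolds of dimension at least $8$ assume compactness, invariance or parallel torsion (see \cite{BFGV}). A closer model for our question comes from hyper-K\"ahler geometry. Bielawski \cite{Bi}, and Dancer and Swann \cite{DS} in infinite topological type, classified the complete hyper-K\"ahler $4n$-manifolds with a tri-Hamiltonian action of $T^n$ by arrangements of flats. There the flats come from points with non-trivial stabilizer. In our problem there is no group action, and the hyperplanes have to be produced by analysis.

We prove that a complete simply connected strong HKT manifold with flat Obata connection is always an open subset of $\HH^n$, with metric
\begin{equation}\label{intro}
g=g_0+\int\frac{|d\lambda_h|^2}{|\lambda_h|^2}\,d\nu(h).
\end{equation}
Here $g_0$ is a constant semidefinite form and $\nu$ is a positive measure on the space of affine quaternionic hyperplanes $h=\{\lambda_h=0\}$. The manifold is the complement of the hyperplanes in the support of $\nu$. Completeness amounts to the divergence of $\int_0^1\nu(B(h,r))^{1/2}\,dr/r$ at every point of this support (Theorem~\ref{main}). The list contains all the metrics of \cite{PT} with positive coefficients, with no condition of general position. It also contains metrics for which $\nu$ has no atoms. If the torsion has integral periods, as the sigma model requires, then only locally finite arrangements with integer multiplicities remain (Corollary~\ref{integral}).

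The proof has two steps. First we apply the Liouville theorem of Schoen and Yau to the quaternionic lines of $M$ and deduce that the developing map is injective (\S\ref{developing}). Then we study the complement $\Sigma$ of its image (\S\ref{singular}). For $n=1$ hyperplanes are points, and this second step is the Riesz decomposition theorem. For $n\geq2$ it is the main difficulty, because at first $\Sigma$ is only known to be a closed polar set. The idea is that the minimum of several coefficients of $g$ is superharmonic on every quaternionic line. Each such minimum gives a conservation law carried by $\Sigma$, and together these laws force $\Sigma$ to be a union of hyperplanes.

We give two further applications. In the compact or homogeneous case the universal cover is $(\HH^*)^k\times\HH^{n-k}$ (Theorem~\ref{compact}). Thus, up to coverings, nothing occurs beyond products of the two factors present in the $8$-dimensional example of \cite{BF}. For generalized hyper-K\"ahler manifolds whose two hypercomplex structures commute, the class studied in \cite{GHR}, flatness is automatic, and we obtain all the complete simply connected ones (Theorem~\ref{ghk}).

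We do not classify complete strong HKT manifolds in general. Flatness is a real restriction: for instance, the Obata holonomy of $SU(3)$ is $GL(2,\HH)$ \cite{So}.

\section{Preliminaries}

Manifolds are connected. An {\em isomorphism} of hyper-Hermitian manifolds is an isometry preserving each $J_\alpha$. The Obata connection \cite{Ob} is the unique torsion-free connection for which $J_1,J_2,J_3$ are parallel.

We regard $\HH^n=\R^{4n}$ as a left $\HH$-module with its Euclidean product $\langle\, ,\rangle$. We let $J_1,J_2,J_3$ be left multiplication by $i,j,k$, and we put $J_0=\id$. {\em Lines}, {\em hyperplanes} and {\em affine maps} are always quaternionic, and lines and hyperplanes need not contain the origin. If $M$ is simply connected with flat Obata connection, then a parallel $\HH$-linear coframe is closed. It integrates to a triholomorphic local diffeomorphism $\Phi:M\to\HH^n$, the {\em developing map}.

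Let $\cH$ be the space of symmetric endomorphisms of $\R^{4n}$ commuting with all $J_\alpha$, and let $\cH^+$ be the cone of positive semidefinite ones. We write $\tr$ for {\em one quarter} of the real trace. Let $\cP\subset\cH^+$ be the set of orthogonal projections onto lines through $0$. Every $A\in\cH$ is a real linear combination of $n$ mutually orthogonal elements of $\cP$, each of which has trace $1$. Hence
$$
\widehat A:=(\tr A)\,\id-A\in\cH^+\qquad\text{for all }A\in\cH^+ .
$$
A hyper-Hermitian metric $g$ on an open subset of $\HH^n$ is a function with values in $\cH^+$. Its coefficients are the functions $g_A=\tr(Ag)$, $A\in\cH$.

The quaternionic Hessian of a function or distribution $u$ is
$$
Qu=\sum_{\alpha=0}^3J_\alpha^{-1}(D^2u)J_\alpha ,
$$
and it takes values in $\cH$. For $\xi\in\HH^n$ and $P\in\cH$ we set
$$
\Delta_\xi u=\langle(Qu)\xi,\xi\rangle,\qquad
\Delta_Pu=\tr(P\,Qu)=\sum_{a,b}P_{ab}\,\partial_a\partial_bu .
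$$
For $|\xi|=1$, $\Delta_\xi$ is the Laplacian along the lines parallel to $\HH\xi$, and $\Delta_{\id}=\Delta$ is the Laplacian of $\R^{4n}$. Since $J_1,J_2,J_3$ are skew-symmetric, only the term $\alpha=0$ contributes to the divergence of $Qu$. Therefore $\dv Qu=\nabla\Delta u$, that is,
\begin{equation}\label{div}
\dv\widehat{Qu}=0 .
\end{equation}

\begin{lemm}\label{local}
Let $g$ be a strong HKT metric on an open subset of $\HH^n$. Then $\dv\widehat g=0$, and $Qg_A=0$ for all $A\in\cH$. In particular every $g_A$ is harmonic along every line.
\end{lemm}

\begin{proof}
By \cite{BS} an HKT metric has local potentials, so locally $g=Q\varphi$ for a smooth function $\varphi$. The first claim follows from \eqref{div}.

On a line $\ell$ parallel to $\HH\xi$, $|\xi|=1$, the metric $g$ is $w=\langle g\xi,\xi\rangle$ times the Euclidean one. As $\ell$ is a complex submanifold for $J_1$,
\begin{equation}\label{restriction}
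c|_\ell=\pm *dw ,
\end{equation}
where $*$ is the Euclidean star operator of $\ell$. So $dc=0$ gives $\Delta_\xi^2\varphi=0$ for all $\xi$.

The symbol of $\Delta_\xi$ at a covector $\kappa$ is $|\sum_i\xi_i\bar\kappa_i|^2$. For $a,b\in\HH$, the mean of $|a+tb|^4$ over the unit quaternions $t$ is $|a|^4+3|a|^2|b|^2+|b|^4$. Hence the mean of $\Delta_{\xi+t\eta}^2$ is $\Delta_\xi^2+3\Delta_\eta\Delta_\xi+\Delta_\eta^2$. It follows that $\Delta_\eta\langle g\xi,\xi\rangle=\Delta_\eta\Delta_\xi\varphi=0$ for all $\xi$ and $\eta$.
\end{proof}

We use the following facts of potential theory in $\R^N$, $N\geq3$ (see \cite{ArG}).
\begin{itemize}
\item A superharmonic function belongs to $W^{1,1}_{\rm loc}$, and the set where it is $+\infty$ is polar. Two superharmonic functions which agree almost everywhere are equal.
\item A closed polar set is null for Lebesgue measure and for the area measure of any sphere, and it disconnects no domain. Non-negative superharmonic functions extend superharmonically across it.
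\item A non-negative superharmonic function $u$ on $\R^N$ is the sum of a non-negative constant and the Newtonian potential of the measure $-\Delta u$.
\end{itemize}
After a linear change of coordinates they apply to $\Delta_P$ for any positive definite $P$.

We also need the Liouville theorem of Schoen and Yau \cite{SY}. The general form below is due to Lesourd, Unger and Yau \cite{LUY} together with Chodosh and Li, and is stated in \cite[Corollary 4]{CL}.

\begin{teo}\label{liouville}
Let $L$ be a complete Riemannian manifold of dimension $N\geq 3$ with non-negative scalar curvature. Then any conformal immersion $\Phi:L\to S^N$ is injective, and $\partial\Phi(L)$ has zero Newtonian capacity.
\end{teo}

In this situation $\Phi(L)$ is open and closed in the connected set $S^N\setminus\partial\Phi(L)$. So the whole complement of $\Phi(L)$ is polar.

\section{Construction of strong HKT metrics from measures on hyperplanes}\label{construction}

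Let $\cG$ be the manifold of hyperplanes of $\HH^n$. Each $h\in\cG$ is uniquely written as $\{x:\Pi_hx=a_h\}$, with $\Pi_h\in\cP$ and $a_h$ in the image of $\Pi_h$. The distance from $x$ to $h$ is $d_h(x)=|\Pi_hx-a_h|$. We give $\cG$ the metric
$$
\rho(h,h')=\|\Pi_h-\Pi_{h'}\|+|a_h-a_{h'}| ,
$$
where $\|\cdot\|$ is the operator norm, and we denote its closed balls by $B(h,r)$. If $\lambda_h:\HH^n\to\HH$ is an affine map with zero set $h$, then
\begin{equation}\label{pullback}
d_h^{-2}\,\Pi_h=\lambda_h^*\left(\frac{|dq|^2}{|q|^2}\right).
\end{equation}
In particular this tensor is natural under invertible affine maps.

Let $g_0\in\cH^+$, and let $\nu$ be a positive Radon measure on $\cG$, possibly zero. We call the pair $(g_0,\nu)$ {\em admissible} if:
\begin{enumerate}
\item[(a)] $\int(1+d_h(0))^{-2}\,d\nu(h)<\infty$;
\item[(b)] no non-zero vector of $\ker g_0$ is parallel to all $h\in\supp\nu$;
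\item[(c)] $\displaystyle\int_0^1\sqrt{\nu(B(h,r))}\;\frac{dr}{r}=\infty$ for every $h\in\supp\nu$.
\end{enumerate}
Invertible affine maps act on $\cG$ by diffeomorphisms and preserve these conditions. The union $\Sigma_\nu$ of the hyperplanes in $\supp\nu$ is closed, because the hyperplanes meeting a compact set form a compact subset of $\cG$. We denote by $M(g_0,\nu)$ the open set $\HH^n\setminus\Sigma_\nu$ with the tensor
\begin{equation}\label{metric}
g=g_0+\int_{\cG}d_h^{-2}\,\Pi_h\,d\nu(h).
\end{equation}

\begin{teo}\label{main}
\begin{enumerate}
\item[(i)] If $(g_0,\nu)$ is admissible, then $M(g_0,\nu)$ is a complete strong HKT manifold with flat Obata connection. It is $2$-connected, and $\Sigma_\nu$ has Hausdorff dimension at most $4n-4$.
\item[(ii)] Every complete simply connected strong HKT manifold with flat Obata connection is isomorphic to $M(g_0,\nu)$ for some admissible pair.
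\item[(iii)] The isomorphisms $M(g_0,\nu)\to M(g_0',\nu')$ are the restrictions of the invertible affine maps carrying $(g_0,\nu)$ to $(g_0',\nu')$.
\end{enumerate}
\end{teo}

Without simple connectivity one obtains the quotients of the manifolds $M(g_0,\nu)$ by groups of such affine maps acting freely and properly discontinuously. We prove (i) now, and (ii) and (iii) in \S\ref{singular}.

\begin{proof}[Proof of Theorem \ref{main}\,{\rm (i)}]
On a compact subset of $\HH^n\setminus\Sigma_\nu$ we have $d_h\geq\varepsilon(1+d_h(0))$ for some $\varepsilon>0$ and all $h\in\supp\nu$. By (a), the integral \eqref{metric} converges there with all its derivatives. The equations \eqref{hkt} and $dc=0$ are linear in $g$. As observed in \cite{PT}, they hold for each tensor \eqref{pullback}, since they hold on $\HH^*$ and $\lambda_h$ is triholomorphic. So they hold for $g$. From $d_h(x)\leq(1+|x|)(1+d_h(0))$ and (b) we get
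\begin{equation}\label{lower}
g(x)\geq\varepsilon\,(1+|x|)^{-2}\,\id
\end{equation}
for some $\varepsilon>0$. Thus $g$ is a strong HKT metric.

By (c), $\limsup_{r\to0}r^{-s}\nu(B(h,r))=\infty$ for all $s>0$ and $h\in\supp\nu$. Hence $\supp\nu$ has Hausdorff dimension $0$. The set $\Sigma_\nu$ is a countable union of Lipschitz images of products of a piece of $\supp\nu$ with a ball of $\R^{4n-4}$, so it has dimension at most $4n-4$ (see \cite[Chapters 6 and 8]{Ma}). Consequently almost every translate of a smooth map from a disc of dimension at most $3$ avoids $\Sigma_\nu$. This shows that the complement of $\Sigma_\nu$ is $2$-connected.

To prove completeness, let $\gamma:[0,1)\to M(g_0,\nu)$ be a curve of finite length. By \eqref{lower} it stays in a ball $|x|\leq R$, has finite Euclidean length, and tends to a point $p\in\HH^n$. We must exclude that $p\in h_0$ for some $h_0\in\supp\nu$. If this happens, then $r(t)=d_{h_0}(\gamma(t))$ is positive and tends to $0$. For $h\in B(h_0,r(t))$ we have
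$$
d_h(\gamma)\leq(R+2)\,r,\qquad
|\Pi_h\dot\gamma|\geq|\Pi_{h_0}\dot\gamma|-r|\dot\gamma|\geq|\dot r|-r|\dot\gamma| .
$$
Therefore
$$
(R+2)\sqrt{g(\dot\gamma,\dot\gamma)}\geq\sqrt{\nu(B(h_0,r))}\left(\frac{|\dot r|}{r}-|\dot\gamma|\right).
$$
On the right, the first term has infinite integral by (c) and the second has finite integral. This is a contradiction.
\end{proof}

\begin{example}
Condition (c) holds at every atom of $\nu$. So every locally finite family of hyperplanes with positive weights gives a complete metric, provided (a) and (b) hold. Finite families give the metrics of \cite{PT}. With $k$ coordinate hyperplanes and a suitable $g_0$ one obtains
\begin{equation}\label{product}
(\HH^*)^k\times\HH^{n-k},\qquad g=\sum_{i\leq k}m_i\frac{|dq_i|^2}{|q_i|^2}+\sum_{i>k}|dq_i|^2,\qquad m_i>0 .
\end{equation}
\end{example}

\begin{example}
Take a Cantor set whose $j$-th generation consists of $2^j$ intervals of length $\exp(-2^j)$, each of mass $2^{-j}$, and embed it in a smooth arc of $\cG$. The resulting measure has no atoms. On its support $\nu(B(h,r))\geq\varepsilon/\log(1/r)$ for small $r$, so $(\id,\nu)$ is admissible.
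\end{example}

\section{Injectivity of the developing map}\label{developing}

The next result uses only an inequality, which strong HKT metrics satisfy by Lemma~\ref{local}.

\begin{teo}\label{injective}
Let $M$ be a complete simply connected hyper-Hermitian manifold with flat Obata connection. Assume that $\Delta_\xi\langle g\xi,\xi\rangle\leq0$ for all $\xi$, in the local coordinates given by $\Phi$. Then $\Phi$ is injective. Moreover, if a line $\ell$ meets $\Phi(M)$, then $\ell\setminus\Phi(M)$ is polar in $\ell$.
\end{teo}

\begin{proof}
Let $\ell$ be a line and $L$ a component of $\Phi^{-1}(\ell)$. Then $L$ is a closed submanifold of $M$, hence complete. Its metric is $w\,\Phi^*|dq|^2$ with $w$ superharmonic, so its scalar curvature $-6w^{-3/2}\Delta\sqrt w$ is non-negative. By Theorem~\ref{liouville}, $\Phi$ maps $L$ diffeomorphically onto the complement of a closed polar subset of $\ell$. This proves the last claim.

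Fix $x_0\in M$ and assume $\Phi(x_0)=0$. For each line $\ell$ through $0$, let $L_\ell$ be the component of $\Phi^{-1}(\ell)$ containing $x_0$. Put $U=\bigcup_\ell\Phi(L_\ell)$. Distinct lines through $0$ meet only at $0$, so the inverses of the maps $\Phi|_{L_\ell}$ define a map $s:U\to M$ with $\Phi\circ s=\id$.

We check that $U$ is open and $s$ is continuous. On a small ball about $0$, $s$ is the local inverse of $\Phi$. Let $q\in\Phi(L_\ell)$ be non-zero, and join $x_0$ to $s(q)$ by a path $\gamma$ in $L_\ell$. If $B\in GL(n,\HH)$ is close to the identity, the path $B\circ\Phi\circ\gamma$ lifts to a path from $x_0$ which is close to $\gamma$. This lift lies in $L_{B\ell}$. Hence $Bq\in U$, and $s(Bq)$ is close to $s(q)$. The points $Bq$ fill a neighbourhood of $q$, as required.

A point outside $U$ is non-zero. It therefore has arbitrarily small neighbourhoods $W$ which are products of two balls, with $4$-dimensional slices lying in lines through $0$. The open set $U\cap W$ meets each slice in a dense connected set, so it is dense in $W$ and connected. Since $M$ is connected and $\Phi$ is a local diffeomorphism, it follows that $\Phi^{-1}(U)$ is connected.

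The set $s(U)=\{x\in\Phi^{-1}(U):s(\Phi(x))=x\}$ is open and closed in $\Phi^{-1}(U)$, and so it is all of $\Phi^{-1}(U)$. Thus each point of $U$ has exactly one preimage. The points with two or more preimages form an open set, and $U$ is dense. Hence there are none.
\end{proof}

For the rest of this section and throughout the next one, $M$ is a complete simply connected strong HKT manifold with flat Obata connection. We identify it with $\HH^n\setminus\Sigma$, where $\Sigma$ is closed. We put $f=\tr g$ on $M$ and $f=+\infty$ on $\Sigma$. Note that $g\leq f\,\id$.

\begin{lemm}\label{blowup}
The function $f:\HH^n\to(0,+\infty]$ is continuous.
\end{lemm}

\begin{proof}
Let $p\in\Sigma$, and choose a line $\ell=p+\HH\eta$ meeting $M$. The positive harmonic function $f|_{\ell\cap M}$ extends superharmonically to $\ell$. So its mean $\bar f(r)$ over the sphere of radius $r$ about $p$ in $\ell$ increases as $r$ decreases.

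Suppose that $\bar f$ is bounded. By Fubini's theorem there is a unit vector $\xi\in\HH\eta$ such that $p+\xi\in M$ and the extension is integrable on the segment from $p+\xi$ to $p$. Follow this segment until it first meets $\Sigma$. We get a curve of finite length with no limit in $M$, against completeness. Hence $\bar f(r)\to\infty$ as $r\to0$.

For $x\in M$, the function $f$ also extends superharmonically to the line $x+\HH\eta$. So $f(x)$ is at least the mean of $f(x+r\xi)$ over the unit vectors $\xi\in\HH\eta$. For almost all $\xi$ the point $p+r\xi$ lies in $M$, where $f$ is continuous. Fatou's lemma gives $\liminf_{x\to p}f(x)\geq\bar f(r)$ for every $r>0$.
\end{proof}

\section{The structure of the singular set}\label{singular}

Let $P\in\cH$ be positive definite. By Lemmas \ref{local} and \ref{blowup}, the functions $\min(f,k)$ are $\Delta_P$-superharmonic on $\HH^n$. Hence so is $f$, and $\Sigma$ is polar for $\Delta_P$. It follows that every function
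\begin{equation}\label{minimum}
u=\min(g_{A_1},\dots,g_{A_l}),\qquad A_1,\dots,A_l\in\cH^+,
\end{equation}
extends to a $\Delta_P$-superharmonic function on $\HH^n$. This holds for all $P$, so $u$ is locally integrable and $-Qu$ is a Radon measure on $\HH^n$ with values in $\cH^+$. When $l=1$ this measure is carried by $\Sigma$.

\subsection{Two lemmas on the polar part of a measure}
The first lemma is a form of the inverse maximum principle and of Kato's inequality (compare \cite{BP}). The function $f$ allows a short proof.

\begin{lemm}\label{lattice}
Let $P>0$. Let $u_1,\dots,u_l\geq0$ be $\Delta_P$-superharmonic on $\HH^n$, with measures $\mu_i=-\Delta_Pu_i$ carried by $\Sigma$. Then
$$
1_\Sigma\,\bigl(-\Delta_P\min_iu_i\bigr)=\mu_1\wedge\dots\wedge\mu_l ,
$$
where the right-hand side is the largest measure lying below all the $\mu_i$.
\end{lemm}

\begin{proof}
We first show that, for $\Delta_P$-superharmonic functions on $\HH^n$,
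\begin{equation}\label{monotone}
u\leq v\quad\Longrightarrow\quad1_\Sigma(-\Delta_Pu)\leq1_\Sigma(-\Delta_Pv).
\end{equation}
Choose a smooth concave function $\theta:[0,\infty)\to[0,1]$ with $\theta(0)=0$ and $\theta=1$ on $[2,\infty)$. Then $\theta_k=\theta(f/k)$ extends by $1$ to a smooth function on $\HH^n$. It satisfies $\Delta_P\theta_k\leq0$, and $\theta_k\to1_\Sigma$ pointwise. Put $w=v-u\geq0$. For a test function $\zeta\geq0$, integration by parts gives
$$
\int\zeta\theta_k\,d(-\Delta_Pw)=-\int w\,\Delta_P(\zeta\theta_k)\,dx
\geq\int\theta_k\bigl(2\langle P\nabla\zeta,\nabla w\rangle+w\,\Delta_P\zeta\bigr)dx .
$$
The last integral tends to $0$, since $w\in W^{1,1}_{\rm loc}$ and $\Sigma$ is a null set. This proves \eqref{monotone}.

Let $u_0$ be the $\Delta_P$-potential of $\mu_1\wedge\dots\wedge\mu_l$. By the Riesz decomposition, $u_0\leq\min_iu_i\leq u_j$ for each $j$. Now apply \eqref{monotone} to both inequalities.
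\end{proof}

The second lemma is modelled on the Skoda--El Mir extension theorem for closed positive currents \cite{EM}. A quaternionic version of that theorem appears in \cite{Ve}.

\begin{lemm}\label{elmir}
Let $N$ be a Radon measure on $\HH^n$ with values in $\cH^+$, such that $\dv N=0$ on $M$. Then $\dv(1_MN)=0$ on $\HH^n$.
\end{lemm}

\begin{proof}
Write $1_MN=N_0\,\mu$, where $\mu$ is a positive measure carried by $M$ and $N_0$ is bounded with values in $\cH^+$. We denote the Euclidean contraction of matrices by a colon. Since $Qf=0$ on $M$, we have $N_0:D^2f=0$ there.

Fix a smooth function $\chi:\R\to[0,1]$ equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. Put
$$
\chi_k(t)=\chi\Bigl(\frac{\log t}{k}\Bigr),\qquad
\beta_k(t)=\int_t^\infty(s-t)\,\chi_k'(s)^2\,ds .
$$
Both functions vanish for $t\geq e^{2k}$. Moreover $\beta_k''=(\chi_k')^2$ and $0\leq\beta_k\leq k^{-1}\int(\chi')^2$.

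Let $b=\beta_k(f)$ and let $\zeta\geq0$ be a test function on $\HH^n$. By Lemma~\ref{blowup}, the vector field $\zeta\nabla b-b\nabla\zeta$ has compact support in $M$. Testing $\dv N=0$ against it and using the symmetry of $N_0$, we obtain
\begin{equation}\label{energy}
\int\zeta\,\langle N_0\nabla\chi_k(f),\nabla\chi_k(f)\rangle\,d\mu
=\int\zeta\,N_0:D^2b\,d\mu=\int b\,N_0:D^2\zeta\,d\mu .
\end{equation}
The right-hand side is $O(1/k)$. Now let $X$ be any test vector field on $\HH^n$. Testing against $\chi_k(f)X$ gives
$$
\int\chi_k(f)\,N_0:DX\,d\mu=-\int\langle N_0\nabla\chi_k(f),X\rangle\,d\mu .
$$
The left-hand side tends to $\int N_0:DX\,d\mu$. The right-hand side tends to $0$, by the Cauchy--Schwarz inequality and \eqref{energy} with $\zeta=1$ on the support of $X$.
\end{proof}

\subsection{The hyperplanes}
Put $\tau=-\Delta f$. This is a positive measure carried by $\Sigma$. We first show that the singular part of the Hessian of $g$ has rank one, in the spirit of the theorem of De Philippis and Rindler \cite{DR}. Here the two lemmas give a direct proof.

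\begin{prop}\label{rankone}
There is a Borel map $\Pi:\Sigma\to\cP$ such that
$$
-\Delta_P\,g_A=\tr(A\Pi)\,\tr(P\Pi)\;\tau\qquad\text{for all }A,P\in\cH .
$$
\end{prop}

\begin{proof}
The measure $-\Delta_Pg_A$ is bilinear in $(A,P)$. For $A,P\in\cH^+$ it is non-negative, and hence at most $\|A\|\|P\|\tau$. So it equals $T_x(A,P)\,\tau$, where for $\tau$-almost every $x$ the form $T_x$ is bilinear, non-negative on $\cH^+\times\cH^+$, and satisfies $T_x(\id,\id)=1$.

For $A,B\in\cH^+$ and $P>0$, Lemma~\ref{lattice} gives
$$
\min\bigl(T_x(A,P),T_x(B,P)\bigr)\,\tau=1_\Sigma\bigl(-\Delta_P\min(g_A,g_B)\bigr).
$$
The right-hand side is additive in $P$. Using a countable dense set of matrices and continuity, we see that for almost every $x$ the minimum on the left is additive in $P>0$ for all $A$ and $B$. This means that $T_x(A,P)-T_x(B,P)$ does not take both signs as $P$ varies. Taking $B=t\,\id$ with $t\geq0$ arbitrary, we find that the ratio $T_x(A,P)/T_x(\id,P)$ is independent of $P>0$. Hence
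$$
T_x(A,P)=T_x(A,\id)\,T_x(\id,P)=\tr(AG_x)\,\tr(PS_x),
$$
with $G_x,S_x\in\cH^+$ of trace $1$.

By Lemma~\ref{local}, and Lemma~\ref{elmir} applied to $\widehat g\,dx$, we have $\dv\widehat g=0$ on all of $\HH^n$. Let $\{E_i\}$ be an orthonormal basis of $\cH$ for the product $\tr(AB)$, so that $g=\sum_ig_{E_i}E_i$. Taking a second divergence gives
$$
\Delta f=\sum_{a,b}\partial_a\partial_b\,g_{ab}=\sum_i\Delta_{E_i}g_{E_i}.
$$
Thus $1=\sum_iT_x(E_i,E_i)=\tr(G_xS_x)$ almost everywhere. Both $G_x$ and $S_x$ are convex combinations of elements of $\cP$. For $\Pi,\Pi'\in\cP$ one has $\tr(\Pi\Pi')\leq1$, with equality only if $\Pi=\Pi'$. It follows that $G_x=S_x\in\cP$.
\end{proof}

The kernel of $\Pi(x)$ plays the role of a tangent space to $\Sigma$ at $x$. We show next that these tangent spaces integrate to actual hyperplanes. Let $\mathrm{vol}_h$ denote Lebesgue measure on $h$.

\begin{prop}\label{lamination}
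There are $g_0\in\cH^+$ and a positive Radon measure $\nu$ on $\cG$ such that $\Sigma=\Sigma_\nu$ and $g$ is given by \eqref{metric}.
\end{prop}

\begin{proof}
Let $u$ be as in \eqref{minimum}, and define a function on $\cP$ by $F(\Pi)=\min_i\tr(A_i\Pi)$. Lemma~\ref{lattice} and Proposition~\ref{rankone} give $1_\Sigma(-\Delta_Pu)=F(\Pi)\tr(P\Pi)\,\tau$ for all $P>0$. In other words,
$$
1_\Sigma(-Qu)=F(\Pi)\,\Pi\,\tau .
$$
The measure $N=-\widehat{Qu}$ has values in $\cH^+$, and it is divergence-free on $\HH^n$ by \eqref{div}. By Lemma~\ref{elmir}, so is $1_\Sigma N=N-1_MN$. Thus
\begin{equation}\label{conservation}
\dv\bigl(F(\Pi)\,(\id-\Pi)\,\tau\bigr)=0 .
\end{equation}
The functions $F$ that arise in this way form a convex cone, closed under minima. So their differences form a vector lattice. This lattice contains the constants and separates the points of $\cP$. By the Stone--Weierstrass theorem, \eqref{conservation} holds for every continuous function $F$ on $\cP$.

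Let $\tilde\tau$ be the image of $\tau$ in $\HH^n\times\cP$ under $x\mapsto(x,\Pi(x))$, and let $e\in\HH^n$. Equation \eqref{conservation} says that
$$
\int\langle\nabla_x\Psi,(\id-\Pi)e\rangle\,d\tilde\tau=0
$$
whenever $\Psi(x,\Pi)=\psi(x)F(\Pi)$ with $\psi$ a test function. Partitions of unity on $\cP$ extend this to all test functions $\Psi$ on $\HH^n\times\cP$. Hence $\tilde\tau$ is invariant under the flows
$$
(x,\Pi)\longmapsto\bigl(x+t(\id-\Pi)e,\Pi\bigr).
$$

Consider the bundle $\HH^n\times\cP\to\cG$ sending $(x,\Pi)$ to the hyperplane $x+\ker\Pi$. Its fibre over $h$ is $h\times\{\Pi_h\}$. Locally over $\cG$, a suitable choice of $4n-4$ of these flows trivializes the bundle and acts by the translations of $\R^{4n-4}$. By uniqueness of Haar measure there is a unique Radon measure $\nu$ on $\cG$ with
\begin{equation}\label{disintegration}
\tilde\tau=4\pi^2\int\mathrm{vol}_h\otimes\delta_{\Pi_h}\;d\nu(h).
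\end{equation}

For $A\in\cH^+$ we now have $-\Delta g_A=4\pi^2\int\tr(A\Pi_h)\,\mathrm{vol}_h\,d\nu(h)$. The Newtonian potential of $4\pi^2\mathrm{vol}_h$ is $d_h^{-2}$. So the Riesz decomposition reads
$$
g_A=\gamma(A)+\int\tr(A\Pi_h)\,d_h^{-2}\,d\nu(h),\qquad\gamma(A)\geq0 .
$$
The constant $\gamma(A)$ is additive and positively homogeneous in $A$. Hence $\gamma(A)=\tr(Ag_0)$ for some $g_0\in\cH^+$, which proves \eqref{metric}.

Finally, $\Sigma_\nu=\supp\tau\subset\Sigma$. Outside $\supp\tau$ the superharmonic function $f$ is harmonic, hence finite. So $\Sigma=\Sigma_\nu$.
\end{proof}

\subsection{The condition of Wiener type}
It remains to derive (c) from completeness. Tests of this kind for complete conformal metrics are due to Labutin \cite{La} and Karakhanyan \cite{Ka}.

Fix $h_0\in\supp\nu$, and translate so that $0\in h_0$. Let $m(r)$ be the mean of $f(z+r\xi)$, where $z$ runs over the unit ball of $h_0$ and $\xi$ over the unit sphere of $h_0^\perp$.

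\begin{lemm}\label{mean}
There is a constant $C$, depending only on $n$, such that
$$
m(r)\leq\tr g_0+C\int\frac{d\nu(h)}{(r+\rho(h,h_0))^2},\qquad0<r\leq1 .
$$
\end{lemm}

\begin{proof}
The identity $f=\tr g_0+\int d_h^{-2}d\nu$ holds at every point of $\HH^n$, both sides being superharmonic. So it suffices to bound the mean of each $d_h^{-2}$.

Write $\rho=\rho(h,h_0)=\sigma+|a_h|$, where $\sigma=\|\Pi_h-\Pi_{h_0}\|$ is the sine of the angle between the two normal lines. The restriction of $\Pi_h$ to $h_0^\perp$ multiplies lengths by $\sqrt{1-\sigma^2}$, and its restriction to $h_0$ has norm $\sigma$. In $\R^4$, the mean of $|y+b|^{-2}$ over the sphere $|y|=R$ is $\max(R,|b|)^{-2}$. Hence the mean of $d_h(z+r\xi)^{-2}$ over $\xi$ is
$$
\max\bigl(r\sqrt{1-\sigma^2},\,|\Pi_hz-a_h|\bigr)^{-2}.
$$
If $\rho\leq r/2$, this is at most $3(r+\rho)^{-2}$.

If $\rho>r/2$, it is enough to show that the mean of $|\Pi_hz-a_h|^{-2}$ over $z$ is at most $C\rho^{-2}$. When $\sigma\leq|a_h|/2$ we have $|\Pi_hz-a_h|\geq\rho/3$. When $\sigma>|a_h|/2$ we have $\sigma>\rho/3$. In that case $\sigma^{-1}\Pi_h|_{h_0}$ is an orthogonal projection onto a line followed by an isometry. The integral of $|y-b|^{-2}$ over the unit ball of $\R^4$ is bounded independently of $b$, so the mean is at most $C\sigma^{-2}$.
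\end{proof}

\begin{proof}[Proof of Theorem \ref{main}\,{\rm (ii)} and {\rm (iii)}]
We show that the pair of Proposition~\ref{lamination} is admissible. Conditions (a) and (b) hold because $g$ is finite and positive definite at some point.

Suppose that (c) fails at $h_0$. Then the numbers $\nu_j=\nu(B(h_0,2^{-j}))$ satisfy $\sum_j\sqrt{\nu_j}<\infty$. For $2^{-k-1}\leq r\leq2^{-k}$, Lemma~\ref{mean} and (a) give $m(r)\leq C'\bigl(1+\sum_{j=0}^k4^j\nu_j\bigr)$. Therefore
$$
\int_0^1\sqrt{m(r)}\,dr\leq\sqrt{C'}\sum_{k\geq0}2^{-k}\Bigl(1+\sum_{j=0}^k2^j\sqrt{\nu_j}\Bigr)<\infty .
$$
By Jensen's inequality and Fubini's theorem, $\int_0^1\sqrt{f(z+r\xi)}\,dr<\infty$ for almost all $(z,\xi)$. Since $m(1)<\infty$, we may also assume that $z+\xi\in M$. But $z\in\Sigma$. The segment from $z+\xi$ towards $z$, stopped when it first meets $\Sigma$, has finite length and no limit in $M$. This contradiction proves (ii).

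For (iii), we first check that the metric of $M(g_0,\nu)$ determines the admissible pair. From \eqref{metric} we have $-\Delta g=4\pi^2\int\Pi_h\,\mathrm{vol}_h\,d\nu$, and by Proposition~\ref{rankone} this equals $\Pi\,\tau$. So the right-hand side of \eqref{disintegration} projects to $\tau$, and its conditional measure on $\cP$ over $x$ has barycentre $\Pi(x)$. Points of $\cP$ are extreme in its convex hull, so this conditional measure is $\delta_{\Pi(x)}$. Thus \eqref{disintegration} holds for the given $\nu$. It determines $\nu$, and then $g_0$ is determined too.

Finally, an isomorphism preserves the Obata connection and the $J_\alpha$. It is therefore the restriction of an invertible affine map, and (iii) follows from \eqref{pullback}.
\end{proof}

\section{Integral torsion and compact strong HKT manifolds}

By \eqref{restriction}, the torsion of $\HH^*$ has period $\pm4\pi^2$. The integrality condition of the sigma model therefore singles out the following metrics.

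\begin{corol}\label{integral}
The periods of $c$ on $M(g_0,\nu)$ lie in $4\pi^2\Z$ if and only if $\nu=\sum_im_i\delta_{h_i}$ for a locally finite family of hyperplanes $h_i$ and positive integers $m_i$.
\end{corol}

\begin{proof}
If $\nu$ has this form, then $c$ is the sum of the pull-backs of the torsion of $\HH^*$ by the maps $\lambda_{h_i}$, with coefficients $m_i$. A given cycle lies in a ball, and only the finitely many hyperplanes meeting that ball contribute to its period.

Conversely, let $h_0\in\supp\nu$. By Fubini's theorem there is $p\in h_0$ such that the hyperplanes through $p$ other than $h_0$ form a $\nu$-null set. Take a line $\ell$ through $p$ which is not contained in $\Sigma_\nu$. Each $h\in\supp\nu$ either is parallel to $\ell$ or meets it in a single point $q_h$. By \eqref{pullback}, the conformal factor on $\ell$ is
$$
w(q)=\mathrm{const}+\int|q-q_h|^{-2}\,d\nu(h),
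$$
the integral being taken over the hyperplanes of the second kind.

The set $\ell\cap\Sigma_\nu$ has Hausdorff dimension $0$, since $\supp\nu$ does. So for almost every $r$ the sphere of radius $r$ about $p$ in $\ell$ avoids $\Sigma_\nu$. By \eqref{restriction}, the period of $c$ on this sphere is $\pm4\pi^2\,\nu\{h:|q_h-p|<r\}$. These masses are positive because $h_0\in\supp\nu$, and they decrease to $\nu(\{h_0\})$ as $r\to0$. Hence $\nu(\{h_0\})$ is a positive integer. As $\nu$ is a Radon measure, its support is locally finite.
\end{proof}

\begin{teo}\label{compact}
Let $M$ be a strong HKT manifold with flat Obata connection. If $M$ is compact, or if its automorphism group is transitive, then its universal cover is isomorphic to one of the products \eqref{product}.
\end{teo}

\begin{proof}
The universal cover is complete, so it is some $\widetilde M=M(g_0,\nu)$. Its automorphism group acts cocompactly. Hence there is $\varepsilon>0$ such that the exponential map of the Obata connection is defined on all vectors of $g$-length less than $\varepsilon$. Its geodesics are straight segments, so $|x-p|^2f(x)\geq\varepsilon^2$ for all $x\in\widetilde M$ and $p\in\Sigma_\nu$.

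For $h_0\in\supp\nu$ this gives $r^2m(r)\geq\varepsilon^2$. Multiply the inequality of Lemma~\ref{mean} by $r^2$ and let $r\to0$. By dominated convergence, $C\nu(\{h_0\})\geq\varepsilon^2$. So $\supp\nu$ is a locally finite family of hyperplanes.

Let $k$ be the largest integer such that $\widetilde M$ is isomorphic to $(\HH^*)^k\times M(g_0',\nu')$, where the factors $\HH^*$ carry positive multiples of $|dq|^2/|q|^2$ and $(g_0',\nu')$ is an admissible pair on $\HH^{n-k}$. We identify $\widetilde M$ with this product, and we must show that $\nu'=0$.

Suppose that $h\in\supp\nu'$. Choose affine coordinates $(y,z)\in\HH\times\HH^{n-k-1}$ with $h=\{y=0\}$. The metric of $M(g_0',\nu')$ is $\nu'(\{h\})\,|dy|^2/|y|^2+g''$, where $g''$ is smooth away from the other hyperplanes of $\supp\nu'$. The restriction of $g''$ to $h$ is again of the form \eqref{metric}, for the locally finite family of non-empty intersections $h'\cap h$, $h'\neq h$. It is finite and positive definite off these intersections, so it comes from an admissible pair $(g_0'',\nu'')$ on $h$.

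Let $\delta_t$ be the map which multiplies $y$ by $t$ and fixes all other coordinates. As $t\to0$, the metrics $\delta_t^*g$ converge, smoothly on compact subsets, to the product metric $g_\infty$ of the complete manifold
$$
M_\infty=(\HH^*)^{k+1}\times M(g_0'',\nu'').
$$
Fix $x_*\in M_\infty$. Composing $\delta_t$ with automorphisms of $\widetilde M$, we obtain affine maps $\phi_t$ such that $\phi_t^*g\to g_\infty$ and $\phi_t(x_*)$ stays in a compact subset of $\widetilde M$. The linear parts of $\phi_t$ and $\phi_t^{-1}$ are then bounded. So a subsequence converges to an invertible affine map $\phi$.

For $x\in M_\infty$, the distance in $\widetilde M$ from $\phi_t(x)$ to $\phi_t(x_*)$ is bounded as $t\to0$. Since $\widetilde M$ is complete, $\phi(x)\in\widetilde M$. Thus $\phi:M_\infty\to\widetilde M$ is an injective triholomorphic local isometry. It is onto because $M_\infty$ is complete. This contradicts the maximality of $k$.
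\end{proof}

\begin{remark}
The group $\R\times(SU(2)\ltimes\R^4)$ of \cite[\S5]{BF} is the case $n=2$, $k=1$. A simply connected solvable Lie group is contractible, which forces $k=0$. So on such a group, unimodular or not, a left-invariant HKT structure with flat Obata connection is either flat hyper-K\"ahler or not strong. This explains why the examples of \cite[\S6]{BF} are not strong.
\end{remark}

\section{Generalized hyper-K\"ahler manifolds with commuting structures}

Let $(M,g,\{J^+_\alpha\},\{J^-_\alpha\})$ be a generalized hyper-K\"ahler manifold such that $J^+_\alpha J^-_\beta=J^-_\beta J^+_\alpha$ for all $\alpha$ and $\beta$. These are the geometries of the twisted multiplets of \cite{GHR}, where they are described in coordinates making both structures constant. We include a proof that such coordinates exist.

\begin{lemm}\label{flat}
The two hypercomplex structures have the same Obata connection, and this connection is flat.
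\end{lemm}

\begin{proof}
Since $\HH\otimes_\R\HH$ is the algebra of real $4\times4$ matrices, we can write $TM=\HH\otimes_\R V$ for a real vector bundle $V$ of rank $n$. Here the $J^+_\alpha$ act by left multiplication by $i,j,k$, and the $J^-_\alpha$ by right multiplication by $-i,-j,-k$.

Take any complex structure $I^+$ in the sphere spanned by the $J^+_\alpha$ and any $I^-$ in the sphere spanned by the $J^-_\alpha$. Then $(g,I^+,I^-)$ is a generalized K\"ahler structure with commuting complex structures. For such a structure the eigenbundles of $I^+I^-$ are integrable \cite{GHR,AG}. Every real $2$-plane $W\subset\HH$ is an eigenspace of $u\mapsto aub$ for suitable unit imaginary quaternions $a,b$. Hence $W\otimes V$ is integrable for every $W$.

Fix local sections $v,v'$ of $V$ and a point of $M$. Each $V$-component of $[u\otimes v,u'\otimes v']$ is a bilinear map $b:\HH\times\HH\to\HH$, with $b(u,u')\in\R u+\R u'$ whenever $u$ and $u'$ are independent. For $u\neq0$, the map $b(u,\cdot)$ preserves every plane containing $u$. It therefore induces a scalar $\alpha(u)$ on $\HH/\R u$. In the same way $b(\cdot,u')$ induces a scalar $-\beta(u')$ on $\HH/\R u'$. So $b(u,u')=\alpha(u)u'-\beta(u')u$ for independent $u,u'$. By bilinearity, $\alpha$ and $\beta$ are linear and the formula holds for all $u,u'$.

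This decomposition is unique. By the skew-symmetry and the Leibniz rule of the bracket, the equation
$$
[u\otimes v,u'\otimes v']=u'\otimes\nabla_{u\otimes v}\,v'-u\otimes\nabla_{u'\otimes v'}\,v
$$
therefore defines a connection $\nabla$ on $V$. The induced connection on $TM$ is torsion-free and preserves all $J^\pm_\alpha$. So it is the Obata connection of both structures.

Let $R$ be the curvature of $\nabla$. Apply the first Bianchi identity to $u\otimes v$, $u'\otimes v'$ and $u''\otimes v''$, with $u,u',u''$ independent over $\R$. The coefficient of $u''$ gives $R(u\otimes v,u'\otimes v')v''=0$. By continuity $R=0$.
\end{proof}

\begin{teo}\label{ghk}
The complete simply connected generalized hyper-K\"ahler manifolds whose two hypercomplex structures commute are exactly the manifolds $M(g_0,\nu)$, with $(g_0,\nu)$ admissible, for which
\begin{enumerate}
\item[(i)] $g_0=\sum_{i,j}b_{ij}\,\mathrm{Re}(dq_i\,d\bar q_j)$ for a real symmetric matrix $(b_{ij})$;
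\item[(ii)] every $h\in\supp\nu$ has an equation $\sum_ip_iq_i=a$ with $p\in\R^n$ and $a\in\HH$.
\end{enumerate}
The two hypercomplex structures are given by left and right multiplication. The universal cover of a compact generalized hyper-K\"ahler manifold with commuting structures is one of the products \eqref{product}.
\end{teo}

\begin{proof}
By Lemma~\ref{flat}, a parallel frame of $V$ gives a developing map into $\HH\otimes\R^n=\HH^n$ for which both structures are the standard ones. By Theorem~\ref{main} it identifies $M$ with some $M(g_0,\nu)$.

The matrix $g$ commutes with the $J^-_\alpha$, and so does $-\Delta g=\Pi\,\tau$. By \eqref{disintegration} the same holds for $\Pi_h$ when $h\in\supp\nu$, and then for $g_0$ by \eqref{metric}. The elements of $\cH$ commuting with the $J^-_\alpha$ are the real symmetric $n\times n$ matrices. This gives (i) and (ii).

Conversely, assume (i) and (ii). Then the maps $\lambda_h$ can be chosen triholomorphic for both structures, as in \cite{GPS,PT}. On $\HH^*$ the two structures induce opposite orientations, so by \eqref{restriction} they have opposite torsions. By linearity the same holds on $M(g_0,\nu)$, and both torsions are closed. The last statement follows from Lemma~\ref{flat} and Theorem~\ref{compact}.
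\end{proof}

\end{document}
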